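\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}

\begin{document}

\title{The critical nonlinearity for oscillatory stability in the parametrically driven, damped nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when damping and a parametric force can stabilize the one-dimensional nonlinear Schr\"odinger soliton with nonlinearity $|\Psi|^{2\kappa}\Psi$, in the whole supercritical range $\kappa>2$. Carre\~no-Navas, Alvarez-Nodarse and Quintero found this \emph{oscillatory stability} numerically for $2\le\kappa\le3$. We prove that it occurs if and only if $\kappa$ lies below a critical exponent $\kappa_*$, and that $4<\kappa_*<4.1$. For $2<\kappa<\kappa_*$, the driving parameter $\eps$ has a unique threshold $\eps_c(\kappa)$, which increases strictly from $0$ to $1$. If $\eps_c<\eps<1$, sufficient damping makes the soliton asymptotically stable in $H^1$, up to translation. If $\eps\le\eps_c$, or if $\kappa\ge\kappa_*$, the soliton is linearly and nonlinearly unstable for every damping.
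\end{abstract}

\section{Introduction}\label{sec1}

A parametric force can replace the energy that a soliton loses through dissipation. This balance sustains localized waves in vertically vibrated water channels \cite{miles} and in easy-plane ferromagnets \cite{bbk}. With a general power nonlinearity, it is modelled by the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\Psi_t+\Psi_{xx}+2|\Psi|^{2\kappa}\Psi=re^{2it}\Psi^\star-i\rho\Psi ,
\end{equation}
where $r>0$ is the amplitude of the force and $\rho\ge0$ is the damping.

For $\kappa=1$, Barashenkov, Bogdan and Korobov \cite{bbk} reduced the stability problem to an undamped one with a single parameter $\eps$. The resulting oscillatory instability was analyzed in Ref.~\cite{abp}, and nonlinear stability in Ref.~\cite{cp}. For $1\le\kappa<2$, Hu and Shen \cite{hs} recently proved an explicit stability region and characterized the first instability threshold.

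For $\kappa\ge2$ the unforced soliton is unstable \cite{sulem}, and the question is whether it can be stabilized at all. Such a stabilization was observed for the two-dimensional cubic equation in Ref.~\cite{baz}. For Eq.~\eqref{nls}, Carre\~no-Navas, Alvarez-Nodarse and Quintero \cite{caq} computed the spectrum for $2\le\kappa\le3$. They concluded that, for $\kappa\ge2$, stability appears beyond a critical value of $\eps$. Carre\~no-Navas \cite{cn} later treated arbitrary dimension, analyzed the bifurcations from the zero eigenvalue, and reported that the stability region disappears for large $\kappa$. In both works the oscillatory thresholds are located numerically.

The aim of this paper is to settle the question for every $\kappa>2$. We prove that the threshold is unique, that it increases with $\kappa$, and that it reaches the end of the admissible interval at a single exponent $\kappa_*\in(4,4.1)$. Thus the conclusion of Ref.~\cite{caq} holds beyond the range computed there, but fails for every $\kappa\ge\kappa_*$.

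We reduce the eigenvalue problem to a scalar function, as in the Krein matrix method \cite{kap}; a Schur complement is also used in Ref.~\cite{hs}. Its zeros are counted by an interlacing argument of Hermite--Biehler type. We also use the classical factorization of the linearized operators (see Ref.~\cite{cgnt}). The main new step is to show that an eigenvalue can cross the boundary of the stabilizable sector in only one direction as $\eps$ grows, and only in the opposite direction as $\kappa$ grows. No simulations are used. The bounds on $\kappa_*$ come from two power series whose first terms are evaluated by hand and whose remainders are bounded.

Section~\ref{sec2} states the result. Section~\ref{sec3} derives the scalar criterion, Sec.~\ref{sec4} obtains the stability diagram, and Sec.~\ref{sec5} is a summary. Appendices \ref{appA}, \ref{appB} and \ref{appC} contain the monotonicity in $\kappa$, the bounds on $\kappa_*$, and the passage to the nonlinear equation.

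\section{Parametrically driven and damped NLS soliton for $\kappa>2$}\label{sec2}

For $r\ge\rho$, let $\omega=1+\sqrt{r^2-\rho^2}$ and $\Theta=\arcsin(\rho/r)$. Equation \eqref{nls} has the solution \cite{caq}
\[
\Psi_+(x,t)=\psi_+(x)e^{it-i\Theta/2},\qquad
\psi_+(x)=\Big(\frac{\omega(\kappa+1)}2\Big)^{1/(2\kappa)}\sech^{1/\kappa}(\kappa\sqrt\omega\,x).
\]
The second solution found in Ref.~\cite{caq} is shown there to be always unstable. We set $\eps=2(1-1/\omega)\in[0,2)$ and regard $(\eps,\rho)$ as independent parameters, so that
\[
r^2=\rho^2+\Big(\frac{\eps}{2-\eps}\Big)^2 .
\]
We call $\Psi_+$ spectrally stable if its linearization has no spectrum in the open right half-plane.

\medskip
\noindent\textbf{Theorem:} There exist $\kappa_*\in(4,4.1)$ and a smooth function $\eps_c:(2,\kappa_*]\to(0,1]$, with
\[
\eps_c'>0,\qquad \lim_{\kappa\downarrow2}\eps_c(\kappa)=0,\qquad \eps_c(\kappa_*)=1,
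\]
such that the following holds for $\kappa>2$.
\begin{enumerate}
\item If $\kappa<\kappa_*$ and $\eps_c(\kappa)<\eps\le1$, there is a finite $\rho_c(\kappa,\eps)\ge0$ such that $\Psi_+$ is spectrally stable exactly when $\rho\ge\rho_c$. As $\eps\downarrow\eps_c$, one has $\rho_c\sim C_\kappa(\eps-\eps_c)^{-1/2}$ with $C_\kappa>0$.
\item If, in addition, $\eps<1$ and $\rho>\rho_c$, there are $C,a>0$ such that every solution starting sufficiently close to $\Psi_+$ in $H^1(\mathbb R)$ exists for all $t\ge0$ and satisfies, for some $x_\infty$,
\[
\|\Psi(\cdot,t)-\Psi_+(\cdot-x_\infty,t)\|_{H^1}\le Ce^{-at}\|\Psi(\cdot,0)-\Psi_+(\cdot,0)\|_{H^1}.
\]
\item For every pair $(\kappa,\eps)$ not covered by part 1, and every $\rho\ge0$, $\Psi_+$ is spectrally unstable and is nonlinearly unstable in $H^1$ modulo translations. In particular, this holds for all $r\ge\rho$ when $\kappa\ge\kappa_*$.
\end{enumerate}

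Hence the only supercritical integer exponents that can be stabilized are $\kappa=3$ and $\kappa=4$.

\section{Linear stability analysis}\label{sec3}

Throughout this section $\kappa\ge2$. Let $X=\sqrt\omega\,x$, $T=\omega t$, $\widetilde\rho=\rho/\omega$, and
\[
s=\frac1\kappa,\qquad k=\frac{1-2s}{4},\qquad \tau=\tanh(\kappa X),\qquad u=\sech^2(\kappa X).
\]
Substituting $\Psi=(\psi_++f+ig)e^{it-i\Theta/2}$ and linearizing gives $(f,g)_T=\mathcal L(f,g)$, where \cite{caq}
\[
\mathcal L=\begin{pmatrix}0&L_0\\-L_1&-2\widetilde\rho\end{pmatrix},\qquad
L_0=A-\eps,\qquad L_1=A-2\kappa(\kappa+1)u,
\]
and $A=-\partial_X^2+1-(\kappa+1)u$.

Let $Q$ be the positive multiple of $\sech^s(\kappa X)$ with $\int_0^\infty Q^2\,dX=1$. The spectra of these P\"oschl--Teller operators are classical. Below $1$, the operator $A$ has only the eigenvalue $0$, with eigenfunction $Q$. The operator $L_1$ has one negative eigenvalue, $-\kappa(\kappa+2)$, with eigenfunction $\sqrt u\,Q$, and its kernel is spanned by the odd function $\tau Q$.

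Following Ref.~\cite{bbk}, we associate with a spectral value $\mu$ of $\mathcal L$ the number
\[
z=-\mu(\mu+2\widetilde\rho),
\]
which is $-\Lambda^2$ in the notation of Ref.~\cite{caq}. Both roots $\mu$ have $\Re\mu\le0$ if and only if
\begin{equation}\label{parab}
\Re z\ge0\quad\text{and}\quad(\Im z)^2\le4\widetilde\rho^{\,2}\Re z .
\end{equation}
The essential spectrum corresponds to $z=(1+\xi^2)(1+\xi^2-\eps)$, $\xi\in\mathbb R$. It is unstable for $\eps>1$, so from now on $0\le\eps\le1$.

Any remaining instability comes from an eigenvalue, $L_0L_1f=zf$. On odd functions $L_0$ and $L_1$ are nonnegative, which forces $z\ge0$. On even functions $K=L_1^{-1}$ is bounded, and the problem becomes
\begin{equation}\label{pencil}
Kg=\zeta L_0g,\qquad \zeta=1/z .
\end{equation}
By \eqref{parab}, an eigenvalue $\zeta\ne0$ with $\Re\zeta\le0$ causes instability for every damping.

\subsection{The quadratic forms}

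We identify even functions with their restrictions to $(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm there. The pairing $\langle f,g\rangle=\int_0^\infty fg\,dX$ is \emph{bilinear}, also for complex functions. For a symmetric operator $B$ we write $B(f,g)=\langle f,Bg\rangle$ and $B[f]=B(f,f)$. Integrating $(\tau Q^2)'$ gives $\langle Q,uQ\rangle=2/(\kappa+2)$, and so
\[
L_1[Q]=-b,\qquad b=\frac{4\kappa(\kappa+1)}{\kappa+2}\ge6,\qquad k+\frac1b=\frac1{4(1+s)} .
\]

Put $S=\partial_X+\tau$ and $S^\dagger=-\partial_X+\tau$, so that $A=S^\dagger S$. The bounded operators
\[
D\phi=\frac1Q\int_X^\infty Q\phi,\qquad D^*\phi=Q\int_0^X\frac{\phi}{Q}
\]
invert $S^\dagger:H^1\to L^2$ and $S:H^1_0\to L^2$, respectively. Moreover, $S^\dagger$ maps $H_0^1$ onto the orthogonal complement of $Q$. Since $L_1\ge0$ on odd functions, every real $\xi\in H_0^1$ satisfies
\begin{equation}\label{hardy}
\|S\xi\|^2\ge2\kappa(\kappa+1)\langle\xi,u\xi\rangle,\qquad
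\|S^\dagger\xi\|^2=\|S\xi\|^2+2\kappa\langle\xi,u\xi\rangle .
\end{equation}

To each $g\in H^1$ we attach
\begin{equation}\label{vdp}
v=Sg,\qquad d=Dv,\qquad p=g+d .
\end{equation}
Then $S^\dagger p=2\tau g$, whence
\begin{equation}\label{pprime}
p'=\tau(p-2g),\qquad (p^2)'=2\tau(d^2-g^2).
\end{equation}
We shall use two hyperplanes of $H^1$:
\[
Y_1=\{g:\langle g,Q\rangle=0\},\qquad Y_2=\{g:p(0)=0\}.
\]

\noindent\textbf{Proposition 1:} For real functions, the following statements hold.
\begin{enumerate}
\item[(a)] For $g\in H^1$,
\begin{equation}\label{Kform}
4K[g]=(1+2s)\|p\|^2-4s\langle p,g\rangle=\|p\|^2+2s(\|d\|^2-\|g\|^2).
\end{equation}
In particular, $K[Q]=k$.
\item[(b)] For $h\in Y_1$, with $d=DSh$,
\begin{equation}\label{three}
0\le\|d\|^2-\|h\|^2\le\frac{s\|h\|^2}{1+s},\qquad
\|h\|^4\le K[h]A[h],\qquad
K(Q,h)^2\le\frac{K[h]}{4(1+s)} .
\end{equation}
\item[(c)] On $Y_1$ and on $Y_2$, both $K$ and $L_0$ are positive on nonzero elements, and $K+L_0$ is coercive in $H^1$.
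\end{enumerate}

\noindent\textbf{Proof}: (a) By density we may take $g$ smooth, even and compactly supported. Let $f=Kg$. Integrating $\tau Q\,L_1f$ over $(X,\infty)$ gives $p/2=\tau f'+(\tau^2-\kappa u)f$. Hence $f+sp/2=O(X^2)$ at the origin, and $\chi=(f+sp/2)/\tau$ lies in $H_0^1$. Differentiation and Eq.~\eqref{pprime} give $2S\chi=(1+2s)p-2sg$. Therefore
\[
K[g]=\langle\chi,\tau g\rangle-\tfrac s2\langle p,g\rangle=\tfrac12\langle S\chi,p\rangle-\tfrac s2\langle p,g\rangle ,
\]
which is Eq.~\eqref{Kform}.

(b) The mapping properties of $S$ and $S^\dagger$ give
\begin{equation}\label{dual}
\|d\|=\sup_{\xi\in H_0^1}\frac{\langle Sh,\xi\rangle}{\|S\xi\|},\qquad
\|h\|=\sup_{\xi\in H_0^1}\frac{\langle Sh,\xi\rangle}{\|S^\dagger\xi\|}.
\end{equation}
The first estimate now follows from Eq.~\eqref{hardy}.

Given $\lambda\in\mathbb R$, choose $a$ such that $\phi=Kh-\lambda h-aQ$ satisfies $L_1(\phi,Q)=0$. Since $L_1[Q]<0$ and $L_1$ has only one negative eigenvalue, $L_1[\phi]\ge0$. Using $L_1\le A$, we obtain
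\[
0\le K[h]-2\lambda\|h\|^2+\lambda^2A[h],
\]
which proves the second estimate.

The function $h_0=Q+L_1Q/b$ belongs to $Y_1$. It satisfies $K(h_0,h)=K(Q,h)$ and $K[h_0]=k+1/b$. The Cauchy--Schwarz inequality for $K$ on $Y_1$ proves the third estimate.

(c) On $Y_2$ we have $p=O(X^2)$, so Eq.~\eqref{pprime} gives
\[
\|d\|^2-\|g\|^2=\int_0^\infty\frac{(p^2)'}{2\tau}\,dX=\frac\kappa2\int_0^\infty\frac{up^2}{\tau^2}\,dX .
\]
Thus $\|d\|\ge\|g\|$ on both hyperplanes. Positivity follows from Eq.~\eqref{Kform} and
\[
L_0[g]=\|S^\dagger d\|^2-\eps\|g\|^2=\|d'\|^2+(\kappa-1)\langle d,ud\rangle+\|d\|^2-\eps\|g\|^2 .
\]
Finally, $K+L_0$ is a compact perturbation of the coercive form $-\partial_X^2+1-\eps+(1-\partial_X^2)^{-1}$. Being positive, it is coercive. \hfill$\Box$

\subsection{A scalar stability criterion}

Let $\zeta\notin[0,\infty)$. By Proposition 1(c), the form $K-\zeta L_0$ has a unique stationary point on each of the complex affine spaces $\{\langle g,Q\rangle=1\}$ and $\{p(0)=1\}$. Denote the stationary values by $\Phi_1(\zeta)$ and $\Phi_2(\zeta)$. They are analytic in $\zeta$ and smooth in $(\kappa,\eps)$, up to $\eps=1$. An eigenfunction of Eq.~\eqref{pencil} with such a $\zeta$ cannot lie in $Y_j$. Hence the zeros of either $\Phi_j$ are exactly the eigenvalues outside $[0,\infty)$.

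\medskip
\noindent\textbf{Proposition 2:} Let $\Phi=\Phi_1$ with $0<\eps\le1$, or $\Phi=\Phi_2$ with $0<\eps<1$.
\begin{enumerate}
\item[(a)] If $\Re\Phi(i\eta)\le0<\Im\Phi(i\eta)$ for some $\eta>0$, then $\Phi$ has no zero with $\Re\zeta\le0$.
\item[(b)] If $\Im\Phi(i\eta)<0\le\Re\Phi(i\eta)$ for some $\eta>0$, then $\Phi$ has two zeros with $\Re\zeta<0$, counted with multiplicity.
\item[(c)] There is at most one conjugate pair of nonreal zeros.
\end{enumerate}

\noindent\textbf{Proof}: The affine space contains a real $g_0$ that is $L_0$-orthogonal to $Y_j$ and has $c_0=-L_0[g_0]>0$. For $j=1$ take $g_0=Q$. For $j=2$ take the minimizer of $L_0$. It exists because $L_0$ is coercive on $Y_2$ when $\eps<1$, and its value is negative because $L_0[Q]<0$.

Apply the spectral theorem to $K$ on $Y_j$, with inner product $K+L_0$. Its spectrum lies in $[0,1]$, and neither endpoint is an eigenvalue. Writing the spectral variable as $\lambda/(1+\lambda)$, we obtain
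\begin{equation}\label{stieltjes}
\Phi(\zeta)=K[g_0]+c_0\zeta-\int_0^\infty\frac{d\nu(\lambda)}{\lambda-\zeta},\qquad \nu\ge0,\quad\int\frac{d\nu}{1+\lambda}<\infty .
\end{equation}
For $\zeta<0$ the stationary value is a minimum. Since $K$ takes negative values,
\[
K[g_0]-\int\frac{d\nu}\lambda=\Phi(0^-)=\inf_{g_0+Y_j}K\in[-\infty,0).
\]
Thus $\nu\ne0$ and, by Fatou's lemma, $\Re\Phi<0$ near the origin in the closed left half-plane. At infinity in that half-plane, $\Phi(\zeta)/\zeta\to c_0$. Furthermore,
\begin{equation}\label{reim}
\Re\Phi(i\eta)=K[g_0]-\int\frac{\lambda\,d\nu}{\lambda^2+\eta^2},\qquad
\frac{\Im\Phi(i\eta)}\eta=c_0-\int\frac{d\nu}{\lambda^2+\eta^2}
\end{equation}
are both strictly increasing in $\eta$.

Follow $\Phi$ along a small arc from $-\delta$ to $i\delta$, up the imaginary axis to $iR$, and along a large arc to $-R$. In case (a), the image of the axis lies first in the left half-plane and then in the upper one, and the total change of argument is $0$. In case (b), it lies first in the lower half-plane and then in the right one, and the total change is $2\pi$. Conjugation symmetry and the argument principle prove (a) and (b).

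If there were two distinct eigenvalues with $\Im\zeta>0$, Eq.~\eqref{pencil} would make $L_0(g,g^\star)$ vanish on the span of their eigenfunctions. That span meets $Y_1$ nontrivially, contrary to Proposition 1(c). \hfill$\Box$

\section{The stability diagram}\label{sec4}

Let $\kappa>2$. For $\Phi_1$, Eqs.~\eqref{stieltjes}--\eqref{reim} hold with $K[g_0]=k>0$ and $c_0=\eps$, including when $\eps=0$. Hence $\Re\Phi_1(i\eta)$ has a unique zero $\eta=\eta(\kappa,\eps)>0$, and this zero is simple. Define the smooth function
\[
I(\kappa,\eps)=\Im\Phi_1\big(i\eta(\kappa,\eps)\big).
\]
For $\eps>0$, Proposition 2 shows that Eq.~\eqref{pencil} has no eigenvalue with $\Re\zeta\le0$ if and only if $I>0$.

\subsection{Direction of crossing}

\noindent\textbf{Proposition 3:} At every zero of $I$ with $\kappa>2$ and $0<\eps\le1$, one has $\partial_\eps I>0$ and $\partial_\kappa I<0$.

\noindent\textbf{Proof}: Let $Kg=i\eta L_0g$ and $\langle g,Q\rangle=1$. By stationarity, the derivatives of $\Phi_1$ are found by differentiating only the form. Since $\eps=\int d\nu/(\lambda^2+\eta^2)$,
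\begin{equation}\label{phase}
-L_0[g]=\partial_\zeta\Phi_1=2\eta\int\frac{\eta-i\lambda}{(\lambda^2+\eta^2)^2}\,d\nu=:2\ell e^{-i\varphi},\qquad \ell>0,\quad0<\varphi<\frac\pi2 .
\end{equation}
Write $e^{i\varphi/2}g=g_1+ig_2$ with $g_1,g_2$ real. Then
\begin{equation}\label{realsys}
Kg_1=-\eta L_0g_2,\qquad Kg_2=\eta L_0g_1 .
\end{equation}
Together with Eq.~\eqref{phase} and the symmetry of $K$, this yields
\begin{equation}\label{null}
L_0[g_1]=-\ell,\quad L_0[g_2]=\ell,\quad L_0(g_1,g_2)=K[g_1]=K[g_2]=0,\quad K(g_1,g_2)=-\eta\ell .
\end{equation}
Let $\partial$ denote $\partial_\eps$ or $\partial_\kappa$, and let $\zeta$ be the continuation of the simple zero $i\eta$. Implicit differentiation gives
\begin{equation}\label{cross}
\sin\varphi\;\partial I=-\Re(e^{i\varphi}\partial\Phi_1)=2\ell\,\partial\Re\zeta .
\end{equation}
Appendix \ref{appA} proves that $\Re(e^{i\varphi}\partial_\kappa\Phi_1)>0$. For the other derivative, $\partial_\eps\Phi_1=i\eta\langle g,g\rangle$, so the middle term of Eq.~\eqref{cross} is $2\eta\langle g_1,g_2\rangle$. It remains to show that $\langle g_1,g_2\rangle>0$.

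We first claim that $L_1[g_1]<0$. Put $\hat g=g_1/\|g_1\|$, so that $L_1[\hat g]\le A[\hat g]<\eps\le1$. Decompose $\hat g=c\phi_0+\phi$, where $\phi_0=\sqrt{(\kappa+2)u/2}\;Q$ is the normalized ground state of $L_1$ and $\phi\perp\phi_0$. With $\lambda_0=\kappa(\kappa+2)$, the identity $K[\hat g]=0$ implies
\[
(1-c^2)^2\le K[\phi]\,L_1[\phi]\le\frac{c^2}{\lambda_0}(1+\lambda_0c^2).
\]
Therefore $c^2\ge1/3$. Since also $c^2\le\frac{\kappa+2}2\langle\hat g,u\hat g\rangle$, we get $L_1[\hat g]<1-bc^2<0$, as claimed.

The Gram matrix of $g_1,Kg_1,Kg_2$ for the form $L_1$ consequently has exactly one negative eigenvalue. Its determinant is nonpositive, which by Eq.~\eqref{null} means
\[
-L_1[g_1]\,\eta^2\ell^2-2\eta\ell\,\|g_1\|^2\langle g_1,g_2\rangle\le0 .
\]
Hence $\langle g_1,g_2\rangle>0$. \hfill$\Box$

\subsection{Proof of the Theorem}

By Proposition 3, $I$ has at most one zero when either parameter is held fixed. Equation \eqref{reim} gives $I(\kappa,0)<0$.

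At $\kappa=2$ we have $k=0$. For fixed $\eps>0$ and large $\eta$, it follows that $\Re\Phi_1(i\eta)<0<\Im\Phi_1(i\eta)$. These inequalities persist for $\kappa$ slightly above $2$, so $I(\kappa,\eps)>0$ there.

Appendix \ref{appB} proves that, at $\eps=1$,
\begin{equation}\label{signs}
\begin{aligned}
\Re\Phi_2(i/23)&<0<\Im\Phi_2(i/23)&&\text{for }\kappa=4,\\
\Im\Phi_2(i/24)&<0<\Re\Phi_2(i/24)&&\text{for }\kappa=4.1 .
\end{aligned}
\end{equation}
These inequalities persist for nearby $\kappa$ and $\eps<1$, where Proposition 2 applies. The first gives $I(4,\eps)>0$ for $\eps$ near $1$, and then $I(4,1)>0$ by Proposition 3. The second gives $I(\kappa,1)\le0$ for $\kappa$ near $4.1$. Thus $I(\cdot,1)$ has a unique zero $\kappa_*$, and $4<\kappa_*<4.1$.

For $\kappa>\kappa_*$, $I(\kappa,\cdot)$ is negative on $[0,1]$. For $2<\kappa\le\kappa_*$, it has a unique zero $\eps_c(\kappa)$ and is positive exactly when $\eps>\eps_c$. The implicit function theorem gives smoothness and $\eps_c'>0$. The behavior near $\kappa=2$ found above gives $\eps_c(2^+)=0$.

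If $\eps>0$ and $I\le0$, condition \eqref{parab} fails for every $\rho$. If $\eps=0$, then $\Phi_1(0^-)<0<k=\Phi_1(-\infty)$, so there is a negative eigenvalue and it fails again. The case $\eps>1$ was treated in Sec.~\ref{sec3}. This proves the spectral assertion of part 3.

If $I>0$, all values of $z$ are nonnegative, except for at most one nonreal pair $z_0,z_0^\star$ with $\Re z_0>0$. Condition \eqref{parab} becomes
\[
\rho\ge\rho_c:=\frac{|\Im z_0|}{(2-\eps)\sqrt{\Re z_0}},
\]
with $\rho_c=0$ if there is no such pair. By Eq.~\eqref{cross}, the pair crosses the imaginary axis at $\eps=\eps_c$, away from the origin and with nonzero speed. This gives the asymptotics in part 1. The nonlinear assertions are proved in Appendix \ref{appC}. \hfill$\Box$

\section{Summary}\label{sec5}

We have determined all supercritical pairs $(\kappa,\eps)$ for which damping can stabilize $\Psi_+$. In the original parameters, they are
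\[
2<\kappa<\kappa_*,\qquad \frac{\eps_c(\kappa)}{2-\eps_c(\kappa)}<\sqrt{r^2-\rho^2}\le1 .
\]
This window shrinks strictly as $\kappa$ increases and closes at $\kappa_*\in(4,4.1)$. The required damping diverges at its lower edge, which accounts for the lower branch of the supercritical stability curve computed in Ref.~\cite{caq}. In the interior of the window, damping above $\rho_c$ gives exponential nonlinear stability.

We have not obtained closed formulas for $\eps_c$ or $\rho_c$. The proof of monotonicity in $\kappa$ uses the one-dimensional identity \eqref{Kform}, so higher dimensions would require another argument.

\appendix
\section{Increasing $\kappa$ is destabilizing}\label{appA}

We keep the notation of Proposition 3 and prove that $\Re(e^{i\varphi}\partial_\kappa\Phi_1)>0$. Here $0<s<1/2$. Write
\[
g=Q+h_c,\qquad g_1\pm g_2=a_\pm(Q+h_\pm),\qquad a_\pm=\cos\tfrac\varphi2\pm\sin\tfrac\varphi2 .
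\]
Then $h_c,h_\pm\in Y_1$ and $a_+a_-=\cos\varphi$. Attach $v_\pm,d_\pm,p_\pm$ to $h_\pm$ by Eq.~\eqref{vdp}. For any such pair, put $\av{\phi}^2=\frac12(\|\phi_+\|^2+\|\phi_-\|^2)$.

\medskip
\noindent\textbf{Proposition A1:} With $n=0.65-0.9s$,
\begin{gather}
K[h_+]+K[h_-]\le2k,\qquad K(Q,h_++h_-)\le0,\label{A1}\\
\av h^2\le n,\qquad\|h_c\|^2\le n,\qquad\av v^2\le1+n,\qquad
\frac{\eta\eps}{\cos\varphi}\le\frac14\sqrt{\frac{1-2s}{1+s}} .\label{A2}
\end{gather}

\noindent\textbf{Proof}: Let $q=a_-/a_+\in(0,1)$. Equations \eqref{realsys}--\eqref{null} give $L_0[h_\pm]=\eps$ and
\[
K(Q+h_\pm)=\pm\eta q^{\pm1}L_0(Q+h_\mp).
\]
Pairing this equation with $Q$ and with $h_\pm$, we find
\[
K(Q,h_\pm)=-k\mp\eta\eps q^{\pm1},\qquad K[h_\pm]=k\pm\eta q^{\pm1}\big(\eps+L_0(h_+,h_-)\big).
\]
Since $|L_0(h_+,h_-)|\le\eps$, the first inequality in \eqref{A1} follows. It implies $|K(h_+,h_-)|\le k$. The second then follows from $K(Q+h_+,Q+h_-)=0$. As $q^{-1}-q=2\tan\varphi$, the second inequality also reads $\eta\eps\tan\varphi\le k$.

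In the same way, $Kg=i\eta L_0g$ gives
\[
K(Q,h_c)=-k-i\eta\eps,\qquad L_0(h_c,h_c^\star)=\eps,\qquad K(h_c,h_c^\star)=k .
\]
The third estimate in \eqref{three} therefore yields
\[
\frac{\eta^2\eps^2}{\cos^2\varphi}\le\eta^2\eps^2+k^2\le\frac k{4(1+s)} .
\]
Let $N$ be $\av h^2$ or $\|h_c\|^2$. The second estimate in \eqref{three} and the Cauchy--Schwarz inequality give $N^2\le k\eps(1+N)$. By convexity,
\[
\frac23+\frac{20}9\Big(N-\frac12\Big)\le\frac{4N^2}{1+N}\le1-2s ,
\]
so $N\le n$. Finally, $\|v_\pm\|^2=\eps(1+\|h_\pm\|^2)$. \hfill$\Box$\medskip

The map $aQ+h\mapsto(a,v)$, with $h\in Y_1$ and $v=Sh$, is an isomorphism of $H^1$ onto $\mathbb R\times L^2$ that depends smoothly on $\kappa$. A dot will denote $\kappa\partial_\kappa$ \emph{at fixed} $(a,v)$. In these coordinates, neither the form $A$ nor the constraint $a=1$ depends on $\kappa$. We have $\dot s=-s$ and $\dot\tau=\kappa Xu$.

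\medskip
\noindent\textbf{Proposition A2:} Let $h\in Y_1$ be real, with $d,p$ as in Eq.~\eqref{vdp}. Let $P$ be the orthogonal projection onto the complement of $Q$, and $c=\sqrt2/3$. Then
\[
\|\dot d\|\le\frac{cs\|d\|}{\sqrt{1+s}},\qquad
\|P\dot h\|\le\frac{cs\|h\|}{\sqrt{1+2s}},\qquad
\|\dot h\|\le0.6\,s\|h\|,\qquad \|p\|_\infty^2\le2\|h\|^2,
\]
and $|\langle\phi,\dot d\rangle|\le\frac12s^{3/2}\|\phi\|_\infty\|d\|$ for bounded $\phi\in L^2$. Moreover, $\dot Q=(F-\bar F)Q$, where $\bar F>0$ is constant and $0\le XF\le s^2/2$.

\noindent\textbf{Proof}: Since $Q'=-\tau Q$ and $\|Q\|=1$, the formula for $\dot Q$ holds with $F=\int_X^\infty\dot\tau$ and $\bar F=\langle Q,FQ\rangle$. The elementary bound $y\sech y\le2/3$ gives $\dot\tau^2\le\frac49u$ and $F\le\frac43se^{-\kappa X}$. Hence $XF\le s^2/2$. Also $0\le F\le s\ln2$, so its variance satisfies
\[
\|\dot Q\|^2\le(s\ln2)^2/4\le s^2/8 .
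\]

Differentiating $S^\dagger d=Sh=v$ gives $\dot d=-D(\dot\tau d)$ and $S\dot h=-\dot\tau h$. For $\xi\in H_0^1$, Eq.~\eqref{hardy} implies
\[
\|\dot\tau\xi\|\le\frac{cs}{\sqrt{1+s}}\|S\xi\|,\qquad \|\dot\tau\xi\|\le\frac{cs}{\sqrt{1+2s}}\|S^\dagger\xi\| .
\]
Duality, as in Eq.~\eqref{dual}, proves the first two bounds. The third follows from $\langle\dot h,Q\rangle=-\langle h,\dot Q\rangle$ and $\frac29+\frac18<0.36$. The fourth follows by integrating Eq.~\eqref{pprime} from $X$ to $\infty$.

Lastly, $\langle\phi,\dot d\rangle=-\langle D^*\phi,\dot\tau d\rangle$. Here $|D^*\phi|\le X\|\phi\|_\infty$, because $Q$ decreases, and
\[
\|X\dot\tau\|^2=s^3\int_0^\infty y^4\sech^4y\,dy=s^3\Big(\frac{7\pi^4}{360}-\frac{\pi^2}6\Big)<\frac{s^3}4 .
\]
This proves the remaining bound. \hfill$\Box$\medskip

We now differentiate the forms. Since $\langle Q,d\rangle=\langle XQ,v\rangle$, Eq.~\eqref{Kform} reads
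\[
4K[aQ+h]=(1-2s)a^2+2a\langle XQ,v\rangle+\|h+d\|^2+2s(\|d\|^2-\|h\|^2).
\]
Also $L_0[aQ+h]=\|v\|^2-\eps a^2-\eps\|h\|^2$, and
\[
\Re(e^{i\varphi}\dot K[g])=\dot K[g_1]-\dot K[g_2]=\cos\varphi\;\dot K(Q+h_+,Q+h_-).
\]
It follows that
\begin{equation}\label{main}
\frac{2\Re(e^{i\varphi}\dot\Phi_1)}{s\cos\varphi}\ge1+\frac{\langle X\dot Q,v_++v_-\rangle}{2s}+R(h_+,h_-)-\frac{4\eta\eps}{s\cos\varphi}|\langle h_c,\dot h_c\rangle| ,
\end{equation}
where $R$ is the symmetric bilinear form with
\[
R[h]=-(\|d\|^2-\|h\|^2)+2\langle d,\dot d\rangle+\frac1s\langle p,\dot d\rangle+\frac1s\langle p-2sh,\dot h\rangle .
\]
After polarization, each product in $R$ is bounded by the product of the corresponding averaged norms. By Eq.~\eqref{three}, $\av d^2\le(1+s)n\le0.65$. Propositions A1 and A2 give the following estimates.

\begin{enumerate}
\item The part $-\bar F\langle XQ,v_++v_-\rangle=-4\bar FK(Q,h_++h_-)$ is nonnegative. The second term on the right of \eqref{main} is therefore at least $-\frac s2\sqrt{1+n}\ge-0.65s$.
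\item The first two terms of $R$ contribute, in absolute value, at most
\[
sn\Big(\frac1{1+s}+2c\sqrt{1+s}\Big)\le2sn .
\]
\item The third term of $R$ contributes at most $n\sqrt{s(1+s)/2}\le n(1+9s)/8$.
\item Expanding the square gives $\|p-2sh\|^2=4(1-2s)K[h]+4s^2\|d\|^2$. Hence the fourth term contributes at most
\[
0.6\sqrt n\,\sqrt{(1-2s)^2+2.6s^2}\le0.3\,(n+1-4s+6.6s^2).
\]
\item The last term of \eqref{main} is, in absolute value, at most
\[
cn\sqrt{\frac{1-2s}{(1+s)(1+2s)}}\le0.475\,n\,(1-1.5s).
\]
\end{enumerate}
The bounds in items 2, 3 and 5 add up to at most $n(0.6+2.5s)$. The total loss is thus at most
\[
0.65s+n(0.6+2.5s)+0.3(n+1-4s+6.6s^2)=0.885+0.265s-0.27s^2<0.96 .
\]
The right-hand side of \eqref{main} is positive, as required.

\section{$4<\kappa_*<4.1$}\label{appB}

We prove Eq.~\eqref{signs} by Legendre's method of completing the square. Let $\eps=1$ and $z=1/\zeta=-iZ$, where $(\kappa,Z)$ is $(4,23)$ or $(4.1,24)$. Consider the Riccati system
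\begin{equation}\label{ric}
\alpha'=\alpha^2+2\tau\alpha+4\tau\beta+1,\quad
\beta'=\alpha\beta+2\tau\gamma-\frac{zs}2,\quad
\gamma'=\beta^2-2\tau\gamma+\frac{z(1+2s)}4 .
\end{equation}
We seek $(\alpha,\beta,\gamma)=\sum_{n\ge0}(\alpha_n,\beta_n,\gamma_n)w^n$ with $w=1-\tau$, so that $\partial_X=-\kappa w(2-w)\partial_w$. The equations of order zero are solved by
\[
\alpha_0=\sqrt{1+(1+i)\sqrt{2Z}},\qquad\beta_0=-\frac{(\alpha_0+1)^2}4,\qquad\gamma_0=\frac{zs}4-\frac{\alpha_0\beta_0}2 ,
\]
with the principal square root. For $n\ge1$, with sums over $1\le j\le n-1$,
\begin{equation}\label{rec}
\begin{aligned}
(2\kappa n+2\alpha_0+2)\alpha_n+4\beta_n&=(\kappa n-\kappa+2)\alpha_{n-1}+4\beta_{n-1}-\textstyle\sum\alpha_j\alpha_{n-j},\\
\beta_0\alpha_n+(2\kappa n+\alpha_0)\beta_n+2\gamma_n&=(\kappa n-\kappa)\beta_{n-1}+2\gamma_{n-1}-\textstyle\sum\alpha_j\beta_{n-j},\\
2\beta_0\beta_n+(2\kappa n-2)\gamma_n&=(\kappa n-\kappa-2)\gamma_{n-1}-\textstyle\sum\beta_j\beta_{n-j}.
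\end{aligned}
\end{equation}
In both cases $\Re\alpha_0>3$ and $|\beta_0|<4.5$. These systems are strictly diagonally dominant in the unknowns $(\alpha_n,\beta_n,\gamma_n/2)$, and so are uniquely solvable. Their first solutions are listed in Table~\ref{tab}.

\begin{table}[ht!]
\centering\small
$\begin{array}{c|rrr}
\multicolumn{4}{c}{\kappa=4,\quad Z=23}\\
n&10^5\alpha_n&10^5\beta_n&10^5\gamma_n\\\hline
0&300877+112709i&-369997-225913i&429304+404620i\\
1&-80026-41114i&77726+40178i&-77495-26790i\\
2&-11362-6251i&10603+5991i&-10562-1699i\\
3&-3111-1804i&2821+1720i&-2816-116i\\
4&-1044-632i&925+603i&-927+42i\\
5&-388-244i&337+233i&-339+38i\\
6&-153-99i&131+95i&-132+22i\\
7&-63-42i&53+41i&-54+11i\\
8&-27-18i&22+18i&-22+6i\\\hline
\text{sum}&204703+62505i&-277379-177034i&336957+376134i\\[3mm]
\multicolumn{4}{c}{\kappa=4.1,\quad Z=24}\\
n&10^5\alpha_n&10^5\beta_n&10^5\gamma_n\\\hline
0&303785+114031i&-375097-230221i&438483+417211i\\
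1&-79804-41460i&77874+40993i&-77662-27149i\\
2&-11408-6284i&10768+6180i&-10736-1730i\\
3&-3118-1802i&2873+1780i&-2872-115i\\
4&-1044-628i&943+625i&-947+45i\\
5&-387-241i&344+242i&-347+40i\\
6&-152-98i&133+99i&-135+23i\\
7&-63-41i&54+42i&-55+12i\\
8&-26-18i&22+18i&-23+6i\\\hline
\text{sum}&207783+63459i&-282086-180242i&345706+388343i
\end{array}$
\caption{Solutions of Eq.~\eqref{rec}. In the rows $n=0,\dots,8$, every real and imaginary part is within one unit of the integer shown.}
\label{tab}
\end{table}

\medskip
\noindent\textbf{Proposition B1:} In both cases, $N_n=\max(|\alpha_n|,|\beta_n|,|\gamma_n|)$ satisfies $N_n\le0.021\,(0.6)^n$ for all $n\ge8$.

\noindent\textbf{Proof}: For $n\ge9$, use the row of Eq.~\eqref{rec} whose diagonal unknown has modulus $N_n$. In the three cases, the modulus of the left-hand side is at least $N_n$ times
\[
2\kappa n+4,\qquad2\kappa n-3.5,\qquad2\kappa n-11 .
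\]
Since $\kappa\ge4$, each of these numbers is at least twice the sum of the linear coefficients on the corresponding right-hand side. Consequently,
\[
N_n\le\frac12N_{n-1}+\frac1{8n-11}\sum_{j=1}^{n-1}N_jN_{n-j}.
\]
The table gives $N_j\le M_j(0.6)^j$ for $1\le j\le8$, with
\[
(M_1,\dots,M_8)=(1.52,\ 0.37,\ 0.17,\ 0.1,\ 0.06,\ 0.04,\ 0.03,\ 0.021).
\]
Set $M_j=M_8$ for $j>8$. For $n\ge9$,
\begin{align*}
\sum_{j=1}^{n-1}M_jM_{n-j}&\le2\sum_{j=1}^4M_jM_{9-j}+(n-9)M_5^2\\
&<0.12+0.0036(n-9)<\tfrac16M_8(8n-11).
\end{align*}
By induction, $N_n\le(\frac56+\frac16)M_8(0.6)^n$. \hfill$\Box$\medskip

The series therefore defines a bounded solution of Eq.~\eqref{ric} on $X\ge0$. Put $W=\alpha g^2+2\beta gp+\gamma p^2$. Using $g'=v-\tau g$ and Eqs.~\eqref{pprime} and \eqref{ric}, we obtain
\[
v^2-g^2-\frac z4\big[(1+2s)p^2-4spg\big]+W'=(v+\alpha g+\beta p)^2 .
\]
Hence, by Eq.~\eqref{Kform},
\begin{equation}\label{square}
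(L_0-zK)[g]=W|_{X=0}+\int_0^\infty(v+\alpha g+\beta p)^2\,dX .
\end{equation}

The integrand vanishes when $g'=-(\alpha+\tau)g-\beta p$ and $p'=\tau(p-2g)$. At infinity, this linear system has exponents $-\frac12\big(\alpha_0\pm\sqrt{2-\alpha_0^2}\,\big)$. Both have negative real part because $\Re(\alpha_0^2)>1$. All its solutions thus decay exponentially, and $p$ is the function attached to $g$ by Eq.~\eqref{vdp}.

Take the solution with $p(0)=1$ and $g(0)=-(\beta/\alpha)|_{X=0}$. By Eq.~\eqref{square}, it is the stationary point that defines $\Phi_2$. Therefore
\[
Z\,\Phi_2(i/Z)=\Im m-i\Re m,\qquad m=\Big(\gamma-\frac{\beta^2}\alpha\Big)\Big|_{X=0}.
\]

The point $X=0$ corresponds to $w=1$. There, Proposition B1 bounds each omitted tail by $5.3\times10^{-4}$, and the errors in the table add at most $1.3\times10^{-4}$. Within these errors $|\beta/\alpha|<1.55$, so the error in $m$ is below $6.6\times10^{-4}(1+1.55)^2<0.0043$. Inserting the sums from Table~\ref{tab} gives
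\[
|m+0.0080+0.0051i|<0.0044\quad(\kappa=4),\qquad
|m-0.0172-0.0401i|<0.0044\quad(\kappa=4.1).
\]
Both parts of $m$ are negative in the first case and positive in the second. This proves Eq.~\eqref{signs}.

\section{Nonlinear stability and instability}\label{appC}

The arguments here are standard. The perturbation $U=(f,g)$ satisfies $U_T=\mathcal LU+\mathcal N(U)$ in $H^1(\mathbb R)^2$, where $\mathcal N$ is locally Lipschitz and $\mathcal N(U)=O(\|U\|_{H^1}^2)$.

Assume the hypotheses of part 2 of the Theorem. Write $\mathcal L=\mathcal L_\infty+V$, where $\mathcal L_\infty$ has constant coefficients and $V$ is a smooth, exponentially decaying matrix. Each Fourier mode of $\mathcal L_\infty$ is an oscillator with damping $2\widetilde\rho>0$ and squared frequency at least $1-\eps>0$. The symbols $1+\xi^2$ and $1+\xi^2-\eps$ are comparable, so $e^{T\mathcal L_\infty}$ decays exponentially in $H^1$.

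The difference
\[
e^{T\mathcal L}-e^{T\mathcal L_\infty}=\int_0^Te^{(T-T')\mathcal L}\,Ve^{T'\mathcal L_\infty}\,dT'
\]
is compact. Indeed, let $U_j\rightharpoonup0$ in $H^1$. The local gain of half a derivative for the Schr\"odinger group \cite{cs}, together with Duhamel's formula, bounds $e^{T'\mathcal L_\infty}U_j$ in $L^2(0,T;H^{3/2}_{\rm loc})$. These functions tend to zero in $L^2_{\rm loc}$ at each time. Interpolation and the decay of $V$ give $Ve^{T'\mathcal L_\infty}U_j\to0$ in $L^1(0,T;H^1)$.

The semigroup is therefore quasi-compact. It decays exponentially on the spectral complement of the eigenvalues with $\Re\mu\ge0$ \cite[Sec.~V.3]{en}. For $\rho>\rho_c$, the only such eigenvalue is $0$, with eigenvector $(\partial_X\psi_+,0)$. A generalized eigenvector would satisfy $L_0g=\partial_X\psi_+$ and $L_1f=-2\widetilde\rho g$. The second equation forces $g\perp\partial_X\psi_+$, so $L_0[g]=0$. This is impossible, since $g$ is odd and nonzero. Thus the eigenvalue is simple; denote its spectral projection by $\Pi$.

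Choose $T_0$ such that $\|e^{T_0\mathcal L}(1-\Pi)\|\le1/4$. For $\delta=\|U(0)\|_{H^1}$ small,
\[
\|U(T_0)-\Pi U(0)\|_{H^1}\le\delta/4+O(\delta^2).
\]
A translation of the soliton by $O(\delta)$ removes $\Pi U(0)$ up to $O(\delta^2)$. The distance to the translated soliton is then at most $\delta/2$. Iteration gives exponential decay and a summable sequence of translations, which proves part 2.

For part 3 we use the theorem of Henry, Perez and Wreszinski \cite{hpw}. It states that the fixed point $0$ of a continuous map $U\mapsto MU+O(\|U\|^2)$ in a Banach space is unstable if the bounded operator $M$ has spectral radius greater than one. In every case of part 3, the unstable spectrum is present on even functions, so the theorem applies to the time-one map on that subspace. An even function close to a translate of $\psi_+$ is close to $\psi_+$ itself. The instability therefore holds modulo translations.

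\end{document}
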